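\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\s}{\Sigma}
\newcommand{\CV}{C^{0}_P(\Sigma)}
\newcommand{\dn}{d_{qt}}
\newcommand{\dwp}{d_{WP}}
\newcommand{\M}{\mathrm{Mod}(\Sigma)}
\newcommand{\TS}{\mathcal{T}(\Sigma)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Quantum intersection numbers and positivity]{Quantum intersection numbers, positivity and Weil--Petersson geometry}
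\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry and Kalfagianni used the curve operators of the $SU(2)$-TQFT to define a metric on the pants decompositions of a closed surface, and proved that it is quasi-isometric to the Weil--Petersson metric. We give a short proof. Their main step, a two-sided estimate for the quantum intersection number, is replaced by an exact formula, which comes from multiplying $2\times 2$ matrices with positive entries. The comparison with Teichm\"uller space is then made directly, without the pants graph. We also recover their bounds on volumes of mapping tori, and show that quantum intersection numbers determine stretch factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short proof of a theorem of Detcherry and Kalfagianni \cite{DK}, which recovers the coarse geometry of Teichm\"uller space from the $SU(2)$-Witten--Reshetikhin--Turaev TQFT.

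Let $\s$ be a closed oriented surface of genus $g\geq 2$, and let $\CV$ be the set of its pants decompositions up to isotopy. In the skein theoretic TQFT \cite{BHMV}, a multicurve $\gamma$ acts on a Hermitian space $V_r(\s)$ by a \emph{curve operator} $T_r^\gamma$, and each $P\in\CV$ gives an orthonormal basis of $V_r(\s)$. The \emph{quantum intersection number} $n(\gamma,P)$ counts, for large $r$, the non-zero diagonals of $T_r^\gamma$ in this basis, the main diagonal being left out. The metric $\dn$ of \cite{DK} is the largest metric on $\CV$ that is bounded above by $n$. Precise definitions are in Sections \ref{sec:two} and \ref{sec:four}.

\begin{theorem}[{\cite[Theorem 1.1]{DK}}]\label{thm:QI}
There is a quasi-isometry from $(\CV,\dn)$ to the Teichm\"uller space $\TS$ with the Weil--Petersson distance $\dwp$.
\end{theorem}

For an isometry $\phi$ of a metric $d$, write $L^d(\phi)=\inf_x d(x,\phi(x))$. For $\phi$ in the mapping class group $\M$, write $M_\phi$ for the mapping torus. Together with a theorem of Brock \cite{Brockvol}, the quasi-isometry gives the following.

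\begin{theorem}[{\cite[Theorem 1.2]{DK}}]\label{thm:volume}
For some $N=N(g)>0$, every pseudo-Anosov $\phi\in\M$ satisfies
$$N^{-1}L^{\dn}(\phi)\leq \vol(M_\phi)\leq N\,L^{\dn}(\phi).$$
\end{theorem}

\subsection{A formula for the quantum intersection number}
Most of the work in \cite{DK} goes into comparing $n$ with the geometric intersection number $I$. The result \cite[Theorems 1.3 and 2.8]{DK} is
$$\frac{I(\gamma,P)}{3g-3}\leq n(\gamma,P)\leq (I(\gamma,P)+1)^{3g-3}-1.$$
It turns out to be easier to compute $n$ exactly.

\begin{theorem}\label{thm:formula}
For every multicurve $\gamma$ and every $P\in\CV$,
$$n(\gamma,P)=\prod_{\alpha\in P}\big(I(\gamma,\alpha)+1\big)-\epsilon,$$
where $\epsilon=1$ if all the numbers $I(\gamma,\alpha)$ are even, and $\epsilon=0$ otherwise. In particular,
\begin{equation}\label{eq:bounds}
I(\gamma,P)\leq n(\gamma,P)\leq (I(\gamma,P)+1)^{3g-3}-1.
\end{equation}
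\end{theorem}

The formula also determines a growth rate that \cite[Corollary 7.6]{DK} places between $\lambda_\phi$ and $\lambda_\phi^{3g-3}$.

\begin{corollary}\label{cor:stretch}
If $\phi$ is pseudo-Anosov with stretch factor $\lambda_\phi$, then for every essential simple closed curve $\gamma$ and every $P\in\CV$,
$$\lim_{j\to\infty} n(\phi^j(\gamma),P)^{1/j}=\lambda_\phi^{3g-3}.$$
\end{corollary}

\subsection{The method and its relation to earlier work}
By a theorem of Detcherry \cite{RD}, the diagonals of $T_r^\gamma$ converge, up to sign, to the Fourier coefficients of the trace function of $\gamma$ on the $SU(2)$-character variety. This theorem is also the background of \cite{DK}, and it is all that we use from TQFT. The problem it leaves is to show that the coefficients do not cancel to zero. Charles and March\'e \cite{CM} did so for the extremal coefficients, of which there are at most $2^{3g-3}$. Detcherry and Kalfagianni treat a line of coefficients joining two extremal ones. They put $\gamma$ in Dehn--Thurston position, derive a state sum from the fusion rules, and find the signs of its leading terms case by case \cite[Sections 3--5 and 9]{DK}.

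We observe that the product of all the Fourier coefficients is a factor of one determinant, whose entries are trace functions of Dehn twists of $\gamma$. This determinant is a polynomial on the variety of $SL_2(\CC)$-representations, so we may test it at a Fuchsian representation. There all the terms in the expansion of the trace have the same sign, and nothing can cancel. The tools are classical: Hankel determinants of exponential sums go back to Prony, and positive expansions of traces are familiar in Teichm\"uller theory; see Le Guilloux \cite{LG} for a recent treatment in Fenchel--Nielsen coordinates. Dehn twists are also used to study Fourier coefficients in \cite{CM}. To our knowledge, the passage from Fuchsian positivity to curve operators, and the formula it gives, are new.

To reach Theorem \ref{thm:QI}, the proof in \cite{DK} bounds distance in the pants graph using work of Masur and Minsky \cite{MM}, and then applies Brock's quasi-isometry \cite{Brockpants}. We need neither result, and argue from two estimates of Wolpert \cite{W}. We do follow Brock's scheme of covering $\TS$ by regions where a pants decomposition is short, and we measure distances through noded surfaces, as do Cavendish and Parlier \cite{CP}. The bound on Weil--Petersson distance by intersection number that we require is proved in a few lines (Lemma \ref{lem:noded}). Lackenby and Yazdi \cite{LY} prove a logarithmic bound, with a constant depending on $g$, by other means.

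\section{Curve operators and trace functions}\label{sec:two}

In this section we fix notation and state the result of \cite{RD} that we use.

\subsection{Preliminaries}
Fix a pants decomposition $P=\{\alpha_e\mid e\in E\}$, indexed by the edges of a dual banded trivalent graph. The corresponding basis $\{\varphi_c\}$ of $V_r(\s)$, at the root of unity $-e^{i\pi/2r}$, is indexed by the admissible colorings $c:E\to\{1,\dots,r-1\}$. These are the colorings that have odd sum at each vertex and satisfy $c/r\in U$. Here $U\subset(0,1)^E$ is the non-empty open set of all $\tau$ whose three values at each vertex satisfy the strict triangle inequalities and have sum less than $2$.

Fix also a multicurve $\gamma$, and put
$$I_e=I(\gamma,\alpha_e),\qquad K=\prod_{e\in E}\{-I_e,\,-I_e+2,\,\dots,\,I_e\}\subset\ZZ^E.$$
The \emph{trace function} of $\gamma$ is $f_\gamma(\rho)=\prod_\beta(-\Tr\rho(\beta))$, where $\beta$ runs over the components of $\gamma$. It is a conjugation invariant polynomial on the affine variety $\mathcal R=\Hom(\pi_1\s,SL_2(\CC))$.

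Define $h:\Hom(\pi_1\s,SU(2))/SU(2)\to[0,1]^E$ by $\Tr\rho(\alpha_e)=2\cos(\pi h_e(\rho))$. Goldman's twist flows \cite{G86} give an action $\rho\mapsto\theta\cdot\rho$ of the torus $(\RR/2\pi\ZZ)^E$ on $h^{-1}(U)$. To obtain $\theta\cdot\rho$, cut the flat bundle along each $\alpha_e$, and reglue it by multiplying by $e^{\pm i\theta_e}$ on the line where the holonomy of $\alpha_e$ has eigenvalue $e^{\pm i\pi h_e(\rho)}$. For each $\tau\in U$ the fiber $h^{-1}(\tau)$ is non-empty and is a single orbit; see \cite{JW} or \cite[Section 3]{CM}.

Regluing by the holonomy itself has the effect of a Dehn twist $t_e$ along $\alpha_e$. The twists $t_e$ all have the same handedness. Writing $t^m=\prod_e t_e^{m_e}$ for $m\in\ZZ^E$, we therefore have
\begin{equation}\label{eq:twist}
f_{t^m(\gamma)}(\rho)=f_\gamma\big((\pi m_e\tau_e)_{e\in E}\cdot\rho\big)\qquad\text{for }\rho\in h^{-1}(\tau).
\end{equation}

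\subsection{The coefficient functions}

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{RD}}]\label{thm:RD}
There are analytic functions $G_k^\gamma$, $k\in\ZZ^E$, on a neighborhood $V_\gamma$ of $U\times\{0\}$ in $U\times[0,1]$, with the following properties.
\begin{enumerate}
\item We have $G_k^\gamma=0$ for $k\notin K$. If $c$ is admissible and $(c/r,1/r)\in V_\gamma$, then, for an explicit sign $\overline c(\gamma)$,
$$T_r^\gamma\varphi_c=\overline c(\gamma)\sum_k G_k^\gamma(c/r,1/r)\,\varphi_{c+k}.$$
\item For each $\tau\in U$ there is $\rho_\tau\in h^{-1}(\tau)$ such that, with a sign independent of $\theta$,
$$f_\gamma(\theta\cdot\rho_\tau)=\pm\sum_k G_k^\gamma(\tau,0)\,e^{i\langle k,\theta\rangle}.$$
\end{enumerate}
\end{theorem}

\begin{definition}[\cite{DK}]
The \emph{quantum intersection number} $n(\gamma,P)$ is the number of $k\neq0$ for which $G_k^\gamma$ is not identically zero.
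\end{definition}

\section{Non-vanishing of all the coefficients}\label{sec:three}

In this section we prove Theorem \ref{thm:formula}. For $z\in(\CC^*)^E$ and $k,m\in\ZZ^E$ we abbreviate $z^{km}=\prod_e z_e^{k_em_e}$.

\subsection{Two lemmas}
The first lemma is the heart of the proof. Choose a hyperbolic metric on $\s$. Its holonomy lifts to a representation $\rho_0:\pi_1\s\to SL_2(\RR)$; see \cite{Cu}. Let $\lambda_e$ be the eigenvalue of $\rho_0(\alpha_e)$ with $|\lambda_e|>1$.

\begin{lemma}\label{lem:positive}
There are real numbers $b_k>0$, $k\in K$, and a sign independent of $m$, such that
$$f_{t^m(\gamma)}(\rho_0)=\pm\sum_{k\in K}b_k\,\lambda^{km}\qquad\text{for all }m\in\ZZ^E.$$
\end{lemma}

\begin{proof}
The set $K$ of a multicurve is the sum of the sets $K$ of its components, so the statement passes from the components to their product. A component disjoint from $P$ contributes a non-zero constant. We may thus assume that $\gamma$ is one closed geodesic, crossing the geodesics of $P$ at $p=\sum_e I_e\geq1$ points. Since $K=-K$, we may also assume that the twists $t_e$ turn to the right.

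In the upper half-plane, arrange that $\gamma$ is represented by $w\in\pi_1\s$ with $\rho_0(w)=\pm\diag(s,s^{-1})$ and $s>1$. Going up the imaginary axis we cross, in order, lifts $\tilde\alpha_j$ of curves $\alpha_{e(j)}$, for $j\in\ZZ$. We have $w\tilde\alpha_j=\tilde\alpha_{j+p}$, and each $e$ occurs $I_e$ times among $e(1),\dots,e(p)$. Let $-u_j<0<v_j$ be the endpoints of $\tilde\alpha_j$. The lifts are disjoint and have no common endpoints, so
$$u_j<u_{j+1}\qquad\text{and}\qquad v_j<v_{j+1}.$$
Put
$$C_j=\begin{pmatrix}v_j&u_j\\1&-1\end{pmatrix},\qquad
M_j=C_j^{-1}C_{j+1}=\frac1{u_j+v_j}\begin{pmatrix}v_{j+1}+u_j&u_{j+1}-u_j\\ v_{j+1}-v_j&u_{j+1}+v_j\end{pmatrix}.$$
All four entries of $M_j$ are positive. Also $\rho_0(w)C_1=\pm s^{-1}C_{p+1}$, because $u_{p+1}=s^2u_1$ and $v_{p+1}=s^2v_1$.

Let $a_j\in\pi_1\s$ be the generator of the stabilizer of $\tilde\alpha_j$ that translates towards $v_j$. The columns of $C_j$ are eigenvectors of $\rho_0(a_j)$, and
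$$\rho_0(a_j)=C_jD_jC_j^{-1},\qquad D_j=\diag\big(\lambda_{e(j)},\lambda_{e(j)}^{-1}\big).$$
The twist $t^m$ inserts $m_e$ turns around $\alpha_e$ at each crossing of $\gamma$ with $\alpha_e$. So $t^m(\gamma)$ is represented by $a_1^{m_{e(1)}}\cdots a_p^{m_{e(p)}}w$. Indexing rows and columns by $+1,-1$, we get
\begin{align*}
f_{t^m(\gamma)}(\rho_0)&=\pm s^{-1}\Tr\big(D_1^{m_{e(1)}}M_1\cdots D_p^{m_{e(p)}}M_p\big)\\
&=\pm s^{-1}\sum_{\sigma\in\{\pm1\}^p}\ \prod_{j=1}^p (M_j)_{\sigma_j\sigma_{j+1}}\,\lambda_{e(j)}^{\sigma_jm_{e(j)}},
\end{align*}
where $\sigma_{p+1}=\sigma_1$. The term indexed by $\sigma$ is a positive constant times $\lambda^{km}$, with $k_e=\sum_{e(j)=e}\sigma_j$. Here $k_e$ is a sum of $I_e$ freely chosen signs, so the vectors $k$ that occur are exactly those of $K$.
\end{proof}

The second lemma is standard. It connects $\rho_0$ with the unitary representations.

\begin{lemma}\label{lem:dense}
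The set $\Omega$ of $SU(2)$-representations $\rho$ with $h(\rho)\in U$ is Zariski dense in $\mathcal R$.
\end{lemma}

\begin{proof}
The set $\Omega$ is non-empty and open in $\Hom(\pi_1\s,SU(2))$. Its elements are irreducible: for a diagonal representation, some signed sum of the three values of $h$ at a vertex is an even integer, and the inequalities defining $U$ forbid this. At an irreducible representation the product of commutators $G^{2g}\to G$ is a submersion, both for $G=SU(2)$ and for its complexification $SL_2(\CC)$ \cite{G84}. So $\mathcal R$ is smooth along $\Omega$, and $\Omega$ is a real submanifold whose tangent spaces span those of $\mathcal R$ over $\CC$. A polynomial vanishing on $\Omega$ therefore vanishes on a non-empty open subset of $\mathcal R$. Since the variety $\mathcal R$ is irreducible \cite{RBC}, it vanishes everywhere.
\end{proof}

\subsection{A determinant of traces}

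\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $B=\prod_e\{0,1,\dots,I_e\}$, so that $|B|=|K|$. Consider the polynomial on $\mathcal R$ given by
$$\Delta(\rho)=\det\big(f_{t^{m+m'}(\gamma)}(\rho)\big)_{m,m'\in B}.$$
Suppose that at some $\rho$ we have $f_{t^m(\gamma)}(\rho)=\sum_{k\in K}b_kz^{km}$ for all $m$. Then the matrix above equals $W\diag(b_k)W^{T}$, where $W=(z^{km})_{m\in B,\,k\in K}$, and so
\begin{equation}\label{eq:det}
\Delta(\rho)=(\det W)^2\prod_{k\in K}b_k.
\end{equation}
We use this twice.

First take $\rho=\rho_0$ and $z=\lambda$. By Lemma \ref{lem:positive}, no $b_k$ is zero. The matrix $W$ is the tensor product over $e\in E$ of the Vandermonde matrices with nodes $\lambda_e^{-I_e},\lambda_e^{-I_e+2},\dots,\lambda_e^{I_e}$, and these nodes are distinct because $|\lambda_e|>1$. Hence $\Delta(\rho_0)\neq0$.

By Lemma \ref{lem:dense}, it follows that $\Delta(\rho)\neq0$ for some $\rho\in\Omega$. Write its conjugacy class as $\theta\cdot\rho_\tau$ with $\tau\in U$. By \eqref{eq:twist} and Theorem \ref{thm:RD}, equation \eqref{eq:det} applies to $\rho$ with
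$$z_e=e^{i\pi\tau_e},\qquad b_k=\pm G_k^\gamma(\tau,0)\,e^{i\langle k,\theta\rangle}.$$
Hence $G_k^\gamma(\tau,0)\neq0$ for every $k\in K$. So $n(\gamma,P)=|K\setminus\{0\}|$, which is the stated formula.

The lower bound in \eqref{eq:bounds} follows from $\prod_e(I_e+1)\geq1+\sum_eI_e$. The upper bound is clear if $I(\gamma,P)=0$. Otherwise some $I_e$ is less than $I(\gamma,P)$, as $|E|>1$, and so $|K|<(I(\gamma,P)+1)^{3g-3}$.
\end{proof}

\section{Teichm\"uller space and hyperbolic volume}\label{sec:four}

In this section we deduce the remaining results from Theorem \ref{thm:formula}.

\subsection{The two metrics}
Following \cite{DK}, put $\nu(P,Q)=\min\{n(P,Q),n(Q,P)\}$ and
$$\dn(P,Q)=\min\sum_{j=1}^{q}\nu(P_{j-1},P_j),$$
the minimum being over all finite sequences $P=P_0,\dots,P_q=Q$ in $\CV$. Distinct pants decompositions intersect. So Theorem \ref{thm:formula} shows that $\dn$ is an integer valued metric, invariant under $\M$.

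For $X\in\TS$, let $\ell_\alpha(X)$ be the length of the geodesic homotopic to $\alpha$, and put $\ell_P=\sum_{\alpha\in P}\ell_\alpha$. We normalize the Weil--Petersson metric as in \cite{W}. Its completion contains, for each $P$, a single point $Z_P$ at which all the curves of $P$ are pinched to nodes.

\begin{theorem}[{Wolpert; see \cite[Sections 1.2 and 1.3]{W}}]\label{thm:W}
\leavevmode
\begin{enumerate}
\item For all $X\in\TS$ and $P\in\CV$, we have $\dwp(X,Z_P)\leq\sqrt{2\pi\ell_P(X)}$.
\item For each $\ell>0$ there is $C>0$ such that, for every essential simple closed curve $\alpha$, we have $\|\operatorname{grad}\ell_\alpha\|_{WP}\leq C$ wherever $\ell_\alpha\leq\ell$.
\end{enumerate}
\end{theorem}

The next lemma uses a variant of Thurston's flat structure for a pair of multicurves \cite{Th}.

\begin{lemma}\label{lem:noded}
For all $P,Q\in\CV$, we have $\dwp(Z_P,Z_Q)\leq4\pi\sqrt{I(P,Q)}$.
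\end{lemma}

\begin{proof}
Draw $P$ and $Q$ in minimal position, drawing each common curve once. A regular neighborhood of $P\cup Q$ consists of a square around each crossing, a band along each arc between consecutive crossings, and an annulus around each curve without crossings. Make the squares and the bands Euclidean unit squares, and make the annuli flat cylinders of circumference $1$ and height $H$. Extend this metric over the rest of $\s$ in any way, and let $X$ be the hyperbolic metric in its conformal class.

A curve of $P$ or $Q$ with $j\geq1$ crossings is the core of an embedded cylinder made of $2j$ squares, which has modulus $1/(2j)$. In an annulus of modulus $\mu$ the core has hyperbolic length $\pi/\mu$, and by the Schwarz lemma the inclusion into $X$ does not increase hyperbolic length (compare \cite{Ma}). Summing over curves, we see that both $\ell_P(X)$ and $\ell_Q(X)$ are at most
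$$2\pi I(P,Q)+(3g-3)\pi/H.$$
Apply Theorem \ref{thm:W}(1) to $P$ and to $Q$, add, and let $H\to\infty$.
\end{proof}

\subsection{The quasi-isometry}
By Bers' theorem \cite[Chapter 5]{Bu}, there is $L=L(g)$ such that each $X\in\TS$ has a pants decomposition whose curves all have length at most $L$. Call such a decomposition \emph{short} on $X$.

\begin{theorem}\label{thm:WPQT}
There is $A=A(g)>0$ such that, whenever $P$ is short on $X$ and $Q$ is short on $Y$,
$$\dwp(X,Y)\leq4\pi\,\dn(P,Q)+A\qquad\text{and}\qquad\dn(P,Q)\leq A\,\dwp(X,Y)+A.$$
\end{theorem}

\begin{proof}
By \eqref{eq:bounds} we have $\sqrt I\leq I\leq\nu$. Applying Lemma \ref{lem:noded} along a sequence that realizes $\dn(P,Q)$ gives $\dwp(Z_P,Z_Q)\leq4\pi\,\dn(P,Q)$. By Theorem \ref{thm:W}(1), both $\dwp(X,Z_P)$ and $\dwp(Y,Z_Q)$ are at most $\sqrt{2\pi(3g-3)L}$. This proves the first inequality.

For the second, let $C$ be given by Theorem \ref{thm:W}(2) for $\ell=L+1$, and suppose first that $\dwp(X,Y)<1/C$. Along a path of length less than $1/C$, no $\ell_\alpha$ can rise from $L$ to $L+1$. So all the curves of $P$ and $Q$ have length at most $L+1$ on $Y$. The collar lemma \cite[Chapter 4]{Bu} then bounds $I(P,Q)$ in terms of $g$, and \eqref{eq:bounds} gives $\dn(P,Q)\leq D$ for some $D=D(g)$.

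In general, put $q=\lfloor C\dwp(X,Y)\rfloor+1$. Join $X$ to $Y$ by a path of length less than $q/C$, cut it into $q$ pieces of equal length, and choose a short pants decomposition at each cut point. The previous case gives $\dn(P,Q)\leq Dq\leq DC\,\dwp(X,Y)+D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QI}]
Using Fenchel--Nielsen coordinates, choose for each $P$ a point $X_P\in\TS$ on which $P$ is short. By Theorem \ref{thm:WPQT}, the map $P\mapsto X_P$ is a quasi-isometric embedding. Every $X\in\TS$ has a short decomposition $P$, and the same theorem gives $\dwp(X,X_P)\leq A$.
\end{proof}

\subsection{Volumes and stretch factors}
As in \cite{DK}, the passage to volumes uses Brock's theorem \cite[Theorem 1.1]{Brockvol}: there is $\kappa=\kappa(g)>0$ such that every pseudo-Anosov $\phi$ satisfies
\begin{equation}\label{eq:brock}
\kappa^{-1}L^{\dwp}(\phi)\leq\vol(M_\phi)\leq\kappa\,L^{\dwp}(\phi).
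\end{equation}

\begin{named}{Theorem \ref{thm:volume}}
For some $N=N(g)>0$, every pseudo-Anosov $\phi\in\M$ satisfies
$$N^{-1}L^{\dn}(\phi)\leq \vol(M_\phi)\leq N\,L^{\dn}(\phi).$$
\end{named}

\begin{proof}
If $P$ is short on $X$, then $\phi(P)$ is short on $\phi(X)$. Every $P$ and every $X$ belongs to such a pair, so Theorem \ref{thm:WPQT} gives
$$L^{\dwp}(\phi)\leq4\pi L^{\dn}(\phi)+A\qquad\text{and}\qquad L^{\dn}(\phi)\leq A\,L^{\dwp}(\phi)+A.$$
It remains to absorb the additive constants. A pseudo-Anosov class fixes no pants decomposition, so $L^{\dn}(\phi)\geq1$. By the Margulis lemma, $\vol(M_\phi)\geq v_0$ for a universal $v_0>0$. With \eqref{eq:brock} we obtain
$$\vol(M_\phi)\leq\kappa(4\pi+A)\,L^{\dn}(\phi)\qquad\text{and}\qquad L^{\dn}(\phi)\leq A(\kappa+v_0^{-1})\vol(M_\phi),$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stretch}]
For each of the $3g-3$ curves $\alpha\in P$, the ratio $I(\phi^j(\gamma),\alpha)/\lambda_\phi^j$ has a finite positive limit \cite[Theorem 12.2]{FLP}. By Theorem \ref{thm:formula}, so does $n(\phi^j(\gamma),P)/\lambda_\phi^{(3g-3)j}$.
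\end{proof}

\end{document}
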